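\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\pk}[1]{\mathbb P\left\{#1\right\}}

\title[Second-order term for Gaussian minima]{The second-order term for high minima of Gaussian processes}
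\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a continuous centred Gaussian process on a compact metric space. It is known that $\pk{\inf X>u}=\exp(-u^2/(2\sigma_*^2)-\Psi(u))$ with $\Psi(u)=o(u^2)$, but the order of $\Psi$ has been found only in special cases. We show that, for every such process and every $u\ge0$, $\Psi(u)$ equals within a factor $2$ the value of a convex minimisation problem for weighted small ball probabilities. We then solve this problem, up to constants, for two large classes. For fields comparable to a Mat\'ern field of any order $H>0$, on any compact subset of $\R^d$, we obtain $\Psi(u)\asymp\sum_Q\min\{1,u\ell_Q^H\mu_*(Q)\}$, where the sum is over dyadic cubes and $\mu_*$ is the optimal measure. No assumption is made on $\mu_*$ or on the contact set. For stationary fields whose optimal measure has a density bounded below on some cube, $\Psi$ is comparable to the Legendre-type transform of the small ball function in the supremum norm. Examples include L\'evy's fractional Brownian field, fractional Brownian sheets and Markov processes with multifractal optimal measures.
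\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\T$ is a nonempty compact metric space and $X(t)$, $t\in\T$, is a centred Gaussian process (GP) with continuous paths and covariance $R$. We study
\[
p(u):=\pk{\inf_{t\in\T}X(t)>u},\qquad u\ge0 .
\]
For a finite signed measure $\nu$ write $X_\nu=\int X\,d\nu$. Let $\sigma_*^2$ be the minimum of $\Var X_\mu$ over probability measures $\mu$ on $\T$, and let $\mu_*$ be a minimiser, called an \emph{optimal measure}. We assume $\sigma_*^2>0$, since otherwise $p$ vanishes. The normalised potential
\[
m(t):=\sigma_*^{-2}\Cov(X(t),X_{\mu_*})
\]
satisfies $m\ge1$ on $\T$ and $m=1$ on the support $S$ of $\mu_*$. Conversely, a probability measure is optimal if its potential attains its minimum at every point of its support; see \cite{AMS} and \cite[Lemma~A.1]{DHN}. The set $E=\{m=1\}$ is the \emph{contact set}.

Adler, Moldavskaya and Samorodnitsky \cite{AMS} found the leading term of $\log p(u)$. Their result says that the \emph{correction}
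\begin{equation}\label{eq:Psi}
\Psi(u):=-\log p(u)-\frac{u^2}{2\sigma_*^2}\ \ge0
\end{equation}
is $o(u^2)$. Later work has determined $\Psi$ in two opposite situations.

In the first, $E$ is finite. If $S$ has $k$ points, then $\Psi(u)-k\log u$ converges under the smoothness and non-degeneracy conditions of Chakrabarty and Samorodnitsky \cite{CS}, and under the local conditions of D\c{e}bicki, Hashorva and Novikov \cite{DHN}.

In the second, $\T$ is an interval and $\mu_*$ dominates a multiple of Lebesgue measure. Wu, Chakrabarty and Samorodnitsky \cite[Theorem~3.1]{WCS} proved that $\Psi(u)\asymp u^{2/3}$ for Markov processes of this kind. For fractional Brownian motion (fBM) with Hurst index $H<1/2$, it is shown in \cite[Proposition~2.2]{DHN} that $\Psi(u)\asymp u^{1/(1+H)}$. Both papers bound $\Psi$ from above by small ball probabilities in the supremum norm, and from below by small ball probabilities in $L^1$. The method succeeds when these two problems have the same order, which already fails for the Ornstein--Uhlenbeck sheet. This raises a first question:\\

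\textbf{Q1.} \textit{What determines the order of $\Psi$ for an arbitrary continuous GP?}\\

Even for standard models, $\mu_*$ may be neither finitely supported nor bounded below by Lebesgue measure. For L\'evy's fractional Brownian field on a spherical shell, it is carried by the inner sphere. Hence we also ask:\\

\textbf{Q2.} \textit{Can the order of $\Psi$ be read off from $\mu_*$, whatever the form of this measure?}\\

We prove the following.
\begin{enumerate}
\item For every continuous GP and every level, $\Psi(u)$ lies between $\Lambda_1(u)/2$ and $\Lambda_1(u)$, where $\Lambda_1(u)$ is the least cost of keeping the path in a symmetric tube above $u$ (Theorem~\ref{thm:main}). Both constants are optimal.
\item For fields of Sobolev type of any order $H>0$, including fBM and all Mat\'ern fields, and for every compact $\T\subset\R^d$,
\[
\Psi(u)\asymp\sum_{Q\ \mathrm{dyadic}}\min\{1,\,u\,\ell_Q^H\mu_*(Q)\},
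\]
where $\ell_Q\le1$ is the side length of $Q$ (Theorem~\ref{thm:sob}). The orders $\log u$ and $u^{1/(1+H)}$ above are the two extreme cases of this formula for $d=1$. In particular, the prefactor of $e^{-u^2/(2\sigma_*^2)}$ decays polynomially exactly when $S$ is finite.
\item For stationary fields whose optimal measure dominates a multiple of Lebesgue measure on a cube, the supremum norm always gives the correct order, with no regularity assumption on the covariance (Theorem~\ref{thm:stat}).
\end{enumerate}
These results concern the order of $\Psi$. They do not give exact asymptotics of $p(u)$.

The upper bound in Theorem~\ref{thm:main} is the classical combination of a Cameron--Martin shift with a small ball estimate; see \cite{WCS,FFM} for its use in barrier problems. The new point is that this strategy is always optimal within a factor $2$, and that the factor affects only the correction. The main input is the correlation inequality of Nakamura and Tsuji \cite{NT} for centred convex sets. We use it to symmetrise a convex set about its barycentre, as Milman and Pajor \cite{MP} did for volume.

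Symmetric small ball probabilities are linked to metric entropy by Kuelbs and Li \cite{KL}, and Mourtada \cite{Mou} has recently characterised them in terms of entropy and local widths. Such results do not apply to $\Psi$ directly. The event $\{\inf X>u\}$ is not symmetric, and an estimate of $\log p(u)$ up to a constant factor cannot detect $\Psi$. Theorem~\ref{thm:main} makes them applicable. The adaptive partitions behind Theorem~\ref{thm:sob} go back to Birman and Solomyak \cite{BS}. Related quantities govern small deviations in $L^q(\mu)$ for fractal $\mu$ \cite{LLS} and the spectra of Kre\u{\i}n--Feller operators \cite{KN}.

Section~\ref{sec:gen} treats general processes and Section~\ref{sec:sob} fields of Sobolev type. The proofs are in Section~\ref{sec:proofs}, and two auxiliary inequalities for Gaussian measures are in the Appendix.

\section{General Contact Sets}\label{sec:gen}

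Let $\HH\subset C(\T)$ be the Cameron--Martin space of $X$, with norm $\|\cdot\|_\HH$. For continuous $w\ge0$ put
\[
\varphi(w)=\varphi_X(w):=-\log\pk{|X(t)|\le w(t)\ \text{for all }t\in\T}.
\]
The functional $\varphi$ is nonincreasing, and it is convex because Gaussian measures are log-concave. It is finite on the open set of strictly positive functions, and therefore continuous there. For these and other standard facts on Gaussian measures we refer to \cite{Bog}.

Call $g\in\HH$ \emph{admissible} at level $u$ if $g+u(m-1)>0$ on $\T$. For $c>0$ define
\begin{equation}\label{eq:Lambda}
\Lambda_c(u):=\inf_{g\ \mathrm{admissible}}
\left\{\frac{u}{\sigma_*^2}\int g\,d\mu_*+\frac12\|g\|_\HH^2+c\,\varphi\bigl(g+u(m-1)\bigr)\right\}.
\end{equation}
All three terms are convex in $g$, and they are nonnegative since $m=1$ on $S$. The first two are the extra energy needed to move the centre of the path from $um$ to $um+g$. The third is the cost of staying in the widest symmetric tube around $um+g$ that lies above $u$.

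Our first theorem answers Q1.

\begin{theorem}\label{thm:main}
For every continuous centred GP with $\sigma_*^2>0$ and every $u\ge0$,
\[
\tfrac12\Lambda_1(u)\le\Lambda_{1/2}(u)\le\Psi(u)\le\Lambda_1(u).
\]
\end{theorem}

\begin{remark}
Neither constant can be improved. If $\T$ is a single point, then $\Psi(u)\sim\Lambda_1(u)\sim\log u$. For the other constant, let $\xi,\eta_1,\eta_2,\ldots$ be independent with standard normal distribution function $\Phi$. Fix $a>0$, put $n=\lfloor\sqrt u\rfloor$, and let
\[
X(0)=\xi,\qquad X(i)=(1+a/u)\xi+\eta_i,\quad 1\le i\le n .
\]
Raising $\xi$ by a fixed amount costs order $u$, which is much larger than $n$. Hence, as $u\to\infty$,
\[
\frac{\Psi(u)}n\to-\log\Phi(a),\qquad
\frac{\Lambda_1(u)}n\to\inf_{x\ge0}\left\{\frac{x^2}2-\log(2\Phi(a+x)-1)\right\}.
\]
The ratio of these limits tends to $1/2$ as $a\to\infty$.
\end{remark}

A first consequence is a comparison principle that needs no sign condition on the correlations.

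\begin{corollary}\label{cor:comp}
Let $X$ and $Y$ be two such processes on $\T$. Suppose that, for some $a,b>0$,
$a^2\Var Y_\nu\le\Var X_\nu\le b^2\Var Y_\nu$ for all finite signed measures $\nu$.
\begin{enumerate}[(i)]
\item $\pk{\inf X>0}\ge\pk{\inf Y>0}^{\max\{2,\,b^2/a^2\}}$.
\item If both contact sets equal $\T$, and the optimal measures are bounded by constant multiples of each other, then $\Psi_X(u)\asymp\Psi_Y(u)$ uniformly in $u\ge0$.
\end{enumerate}
\end{corollary}

Under stationarity, the infimum over functions in \eqref{eq:Lambda} reduces to an infimum over one number.

\begin{theorem}\label{thm:stat}
Let $\T\subset\R^d$ and $X=vY$, where $Y$ is a continuous centred stationary GP on $\R^d$ and $v>0$ is continuous on $\T$. Suppose that $\sigma_*^2>0$ and that $\mu_*$ dominates a positive multiple of Lebesgue measure on some cube contained in $\T$. Then, for $u\ge1$,
\[
\Psi(u)\asymp\inf_{\eps>0}\{u\eps+\beta(\eps)\},\qquad
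\beta(\eps):=-\log\pk{\sup_{t\in[0,1]^d}|Y(t)|\le\eps}.
\]
\end{theorem}

\begin{example}
Let $X$ be the two-parameter fractional Brownian sheet with index $H\in(0,1/2)$ on $\T=[a,b]^2$, where $0<a<b$. The case $H>1/2$ is treated in \cite{DHN}. The optimal measure $\mu_H$ of fBM on $[a,b]$ has constant potential and dominates a multiple of Lebesgue measure \cite[Example~2.7 and Lemma~A.2]{HN}. Thus $\mu_H\otimes\mu_H$ has constant potential for the sheet, and is optimal.

In logarithmic coordinates $X(e^{t_1},e^{t_2})=e^{H(t_1+t_2)}Y(t)$ with $Y$ stationary. For the sheet on $[0,1]^2$, the small ball function in the supremum norm has order $\eps^{-1/H}(\log1/\eps)^{1+1/H}$ as $\eps\downarrow0$. This is due to Talagrand \cite{Tal94} for $H=1/2$, and to Belinsky and Linde \cite{BL} in general. The function $\beta$ has the same order: one bound follows from scaling, and the other from the stationarity of rectangular increments. Theorem~\ref{thm:stat} gives
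\[
\Psi(u)\asymp u^{1/(1+H)}\log u,\qquad u\to\infty .
\]
Likewise, for the Ornstein--Uhlenbeck sheet on a square, the optimal measure is a product of the measures in \cite[Example~6.2]{AMS}, and $\Psi(u)\asymp u^{2/3}\log u$. Here the $L^2$ small ball function has only order $\eps^{-2}(\log1/\eps)^2$ \cite{Csa}. The $L^1$ method therefore cannot give a lower bound better than $u^{2/3}(\log u)^{2/3}$.
\end{example}

\section{Fields of Sobolev Type}\label{sec:sob}

Let $\T\subset\R^d$ be compact, let $H>0$, and put $s=H+d/2$. Let $M$ be the Mat\'ern field on $\R^d$, that is, the stationary GP with spectral density $(1+|\lambda|^2)^{-s}$. We say that $X$ is of \emph{Sobolev type of order $H$} if there is a continuous $v>0$ on $\T$ such that
\begin{equation}\label{eq:sob}
\Var\int\frac Xv\,d\nu\asymp\Var M_\nu
\quad\text{uniformly over finite signed measures $\nu$ on $\T$}.
\end{equation}
Then $\sigma_*^2>0$ and $\mu_*$ is unique. The class contains all stationary fields with spectral density comparable to that of $M$, for instance those with covariance $\exp(-|t|^{2H})$, $H<1$. By Example~\ref{ex:fbm} it also contains fBM on sets that avoid the origin. Hence it contains the Markov processes $v(t)B(t)$ on $[a,b]\subset(0,\infty)$, where $B$ is a Brownian motion. For $H>1$ the field $M$ is differentiable.

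Let $\D$ be the family of half-open dyadic cubes $Q$ that meet $\T$ and have side length $\ell_Q\le1$. For a finite measure $\mu$ on $\T$ set
\[
N_\mu(u):=\sum_{Q\in\D}\min\{1,\,u\,\ell_Q^H\mu(Q)\}.
\]
The next theorem answers Q2 for this class.

\begin{theorem}\label{thm:sob}
If $X$ is of Sobolev type of order $H>0$, then there is $C<\infty$ such that
\[
C^{-1}N_{\mu_*}(u)\le\Psi(u)\le C N_{\mu_*}(u),\qquad u\ge1 .
\]
\end{theorem}

The formula does not involve $E\setminus S$, or the rate at which $m-1$ vanishes near $E$. These affect only the constants.

\begin{corollary}\label{cor:sob}
For $X$ as in Theorem~\ref{thm:sob}, the following hold as $u\to\infty$.
\begin{enumerate}[(i)]
\item If $S$ is finite, then $\Psi(u)\asymp\log u$. Otherwise $\Psi(u)/\log u\to\infty$.
\item If $\mu_*$ is singular with respect to Lebesgue measure, then $\Psi(u)=o(u^{d/(d+H)})$. Otherwise $\Psi(u)\asymp u^{d/(d+H)}$.
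\item If $\delta>0$ and $\mu_*(B(t,r))\asymp r^\delta$ for $t\in S$ and $r\le1$, then $\Psi(u)\asymp u^{\delta/(\delta+H)}$.
\item In all cases,
\[
\limsup_{u\to\infty}\frac{\log\Psi(u)}{\log u}
=\inf\Bigl\{q>0:\sum_{Q\in\D}\bigl(\ell_Q^H\mu_*(Q)\bigr)^q<\infty\Bigr\}.
\]
\end{enumerate}
\end{corollary}

\begin{example}\label{ex:fbm}
Let $X$ be L\'evy's fractional Brownian field with index $H\in(0,1)$, so that $2R(t,t')=|t|^{2H}+|t'|^{2H}-|t-t'|^{2H}$. Suppose that $0\notin\T$. We check \eqref{eq:sob} with $v=1$. We have
\[
\Var X_\nu=c\int|\hat\nu(\lambda)-\hat\nu(0)|^2|\lambda|^{-2s}\,d\lambda ,
\]
and $(\Var M_\nu)^{1/2}$ is the norm $\|\nu\|_{(-s)}$ of $\nu$ in $W^{-s,2}(\R^d)$. Fix $\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\T$. Testing $\nu$ against $\chi$ and $\chi(t)(e^{i\lambda\cdot t}-1)$ gives
\[
|\hat\nu(0)|\le C\|\nu\|_{(-s)},\qquad
|\hat\nu(\lambda)-\hat\nu(0)|\le C|\lambda|\,\|\nu\|_{(-s)}\quad(|\lambda|\le1).
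\]
This yields $\Var X_\nu\le C\Var M_\nu$. The reverse bound holds because $\nu=\chi\,(\nu-\hat\nu(0)\delta_0)$ and multiplication by $\chi$ is bounded on $W^{-s,2}$.

Now let $d\ge2$ and $\T=\{a\le|t|\le b\}$ with $a>0$. Let $\mu$ be the uniform distribution on $\{|t|=a\}$. Then $\mu-\delta_0=\Delta G$, where $G\ge0$ is the Green function of the ball of radius $a$ with pole at $0$, extended by zero. Therefore
\[
\Cov(X(t),X_\mu)=\tfrac12a^{2H}-H(2H+d-2)\,\bigl(G*|\cdot|^{2H-2}\bigr)(t).
\]
A convolution of nonnegative radially nonincreasing functions is radially nonincreasing. So this potential is minimal on the inner sphere, and $\mu_*=\mu$. By Corollary~\ref{cor:sob}(iii),
\[
\log\pk{\inf_{a\le|t|\le b}X(t)>u}+\frac{u^2}{2\sigma_*^2}\asymp-u^{(d-1)/(d-1+H)},\qquad u\to\infty .
\]
In contrast to the case $d=1$, there is no transition at $H=1/2$.
\end{example}

\begin{example}
Up to a bounded density, every measure occurs as an optimal measure. Let $Y$ have covariance $e^{-|t-t'|}$ on $\T=[0,1]$, and let $\nu$ be any probability measure on $\T$. Put
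\[
U(t)=\int e^{-|t-t'|}\,\nu(dt'),\qquad X=Y/U .
\]
The Markov process $X$ is of Sobolev type of order $1/2$. The measure $U\nu$ has constant potential, so $\mu_*$ is proportional to $U\nu$, and $\Psi\asymp N_\nu$.

For $\nu=\sum_{i\ge1}2^{-i}\delta_{2^{-i}}$, about $j$ intervals of length $2^{-j}$ carry mass, each at least $2^{-j}$. This gives $\Psi(u)\asymp(\log u)^2$.

Next let $\nu$ divide the mass of each dyadic interval between its halves in the proportions $\rho$ and $1-\rho$, where $0<\rho<1$. Define $q$ by
\[
\rho^q+(1-\rho)^q=2^{q/2},
\]
and put $x_Q=\ell_Q^{1/2}\nu(Q)$. Then $\sum x_Q^q=1$ over every finite dyadic partition of $[0,1)$. The maximal intervals with $ux_Q<1$ form such a partition and satisfy $x_Q\asymp1/u$. Their number is thus of order $u^q$, and it is comparable to $N_\nu(u)$. Hence $\Psi(u)\asymp u^q$. Every $q\in(0,2/3]$ arises in this way, although always $S=E=\T$ and $\Var(X(t)-X(t'))\asymp|t-t'|$. So the bound of \cite[Theorem~3.2]{WCS} for optimal measures with full support need not be attained.
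\end{example}

\section{Proofs}\label{sec:proofs}

We write $\gamma$ for the standard Gaussian measure in any dimension. We use Royen's inequality \cite{Roy}: for a centred Gaussian measure, the measure of an intersection of symmetric convex sets is at least the product of their measures. The constants $c,C>0$ may change from line to line. They may depend on the process and on $\T$, but not on levels, weights or cubes.

\subsection{Proofs for general contact sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\langle m,g\rangle_\HH=\sigma_*^{-2}\int g\,d\mu_*$ and $\|m\|_\HH^2=\sigma_*^{-2}$. Substituting $h=um+g$ in \eqref{eq:Lambda} gives
\begin{equation}\label{eq:h}
\Lambda_c(u)+\frac{u^2}{2\sigma_*^2}=\inf_{h\in\HH,\ h>u}\left\{\tfrac12\|h\|_\HH^2+c\,\varphi(h-u)\right\}.
\end{equation}
The first inequality of the theorem holds because the terms in \eqref{eq:Lambda} are nonnegative.

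Let $h\in\HH$ with $h>u$. The Cameron--Martin formula, symmetry and Jensen's inequality give
\[
p(u)\ge\pk{|X-h|<h-u}\ge e^{-\|h\|_\HH^2/2}\,\pk{|X|<h-u}.
\]
The last probability equals $e^{-\varphi(h-u)}$ by continuity of $\varphi$. Thus $p(u)>0$ and $\Psi(u)\le\Lambda_1(u)$.

For the remaining bound, choose increasing finite sets $\T_n$ with dense union. Let $\varphi_n$ be the functional $\varphi$ for the restriction of $X$ to $\T_n$. Let $\HH_n$ be the Euclidean subspace of $\HH$ spanned by $R(t,\cdot)$, $t\in\T_n$. Under the standard Gaussian measure on $\HH_n$, the vector $(x(t))_{t\in\T_n}$ has the law of $(X(t))_{t\in\T_n}$. So the convex set
\[
\{x\in\HH_n:\ x\ge u\text{ on }\T_n\}
\]
has measure at least $p(u)$. Intersect it with a large closed ball to obtain a compact convex set $K$ with $\gamma(K)\ge e^{-1/n}p(u)$. Let $h_n$ be the Gaussian barycentre of $K$. Then $h_n\ge u$ on $\T_n$, and every $x\in(K-h_n)\cap(h_n-K)$ satisfies $|x|\le h_n-u$ on $\T_n$. Lemma~\ref{lem:sym} yields
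\[
\tfrac12\|h_n\|_\HH^2+\tfrac12\varphi_n(h_n-u)\le-\log p(u)+1/n .
\]
Along a subsequence, $h_n$ converges weakly in $\HH$, and hence pointwise, to some $h$. By continuity $h\ge u$ on $\T$. For fixed $k$, probabilities of closed boxes are upper semicontinuous in the side lengths, so
\[
\varphi_k(h-u)\le\liminf_n\varphi_k(h_n-u)\le\liminf_n\varphi_n(h_n-u).
\]
Moreover $\varphi_k(h-u)\uparrow\varphi(h-u)$ by path continuity. Together with the weak lower semicontinuity of the norm, this gives
\[
\tfrac12\|h\|_\HH^2+\tfrac12\varphi(h-u)\le-\log p(u).
\]
For $\eps>0$ we have $h+\eps m>u$ and $\varphi(h+\eps m-u)\le\varphi(h-u)$. Letting $\eps\downarrow0$ and using \eqref{eq:h}, we obtain $\Lambda_{1/2}(u)\le\Psi(u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
If $u=0$, or if the contact set is $\T$, then admissibility means $g>0$ and the weight in \eqref{eq:Lambda} is $g$ itself. Let $g>0$ belong to the Cameron--Martin space of $Y$. The lower variance bound gives $\|bg\|_{\HH_X}\le(b/a)\|g\|_{\HH_Y}$. The upper variance bound and Anderson's inequality give $\varphi_X(bg)\le\varphi_Y(g)$. Therefore
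\[
\Psi_X(0)\le\Lambda^X_1(0)\le\max\{2,b^2/a^2\}\,\Lambda^Y_{1/2}(0)\le\max\{2,b^2/a^2\}\,\Psi_Y(0),
\]
which is (i). In (ii) the linear terms are comparable as well, so $\Psi_X(u)\le C\Psi_Y(u)$. Exchanging $X$ and $Y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
For $\eps\in(0,1]$ take $g=\eps\|v\|_\infty m$ in \eqref{eq:Lambda}. Then $g+u(m-1)\ge\eps v$. Covering $\T$ by unit cubes and applying Royen's inequality, we get $\varphi(\eps v)\le C\beta(\eps)$. Hence, for $u\ge1$,
\[
\Psi(u)\le C\inf_{0<\eps\le1}\{u\eps+\beta(\eps)\}.
\]
The restriction $\eps\le1$ costs only a constant factor, because $u+\beta(1)\le(1+\beta(1))u\eps$ for $\eps>1$.

Conversely, let $g$ be admissible and put $w=g+u(m-1)$. Let $t_0+[0,2r]^d$ be the cube in the hypothesis, and let $\varphi_0$ be the functional $\varphi$ of $Y$ on $[0,r]^d$. For $\tau\in[0,r]^d$ set
\[
w_\tau(t)=(w/v)(t_0+\tau+t),\qquad t\in[0,r]^d .
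\]
Stationarity gives $\varphi_0(w_\tau)\le\varphi(w)$. Since $\varphi_0$ is convex and continuous, the average $\bar w$ of $w_\tau$ over $\tau$ also satisfies $\varphi_0(\bar w)\le\varphi(w)$. By the hypothesis on $\mu_*$,
\[
\sup\bar w\le r^{-d}\int_{t_0+[0,2r]^d}\frac wv\,dt\le C\int w\,d\mu_*=C\int g\,d\mu_*=:\eps .
\]
Royen's inequality gives $\beta(\eps)\le\lceil1/r\rceil^d\varphi_0(\eps)\le C\varphi(w)$. So the expression minimised in $\Lambda_1(u)$ is at least $c\,(u\eps+\beta(\eps))$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proofs for fields of Sobolev type}

Write $\|\cdot\|_{(r)}$ for the norm of $W^{r,2}(\R^d)$, and $\varphi_M$ for the functional $\varphi$ of $M$ restricted to $\T$. The Cameron--Martin space of $M$ on $\R^d$ is $W^{s,2}$. From \eqref{eq:sob}, duality and Anderson's inequality we obtain
\begin{equation}\label{eq:transfer}
\|vg\|_\HH\le C\|g\|_{(s)},\qquad
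\varphi_M(Cw)\le\varphi_X(w)\le\varphi_M(w/C).
\end{equation}

The main step is to estimate $\varphi_M(w)$ for an arbitrary continuous weight $w>0$. Call $Q\in\D$ \emph{low for $w$} if $\inf_{Q\cap\T}w\le\ell_Q^H$, and let $n(w)$ be the number of low cubes. This number is finite, and the ancestors in $\D$ of a low cube are low.

\begin{proposition}\label{prop:weights}
There is $C_0\ge1$ such that, for every continuous $w>0$ on $\T$,
\[
C_0^{-1}\,n(C_0w)\le\varphi_M(w)\le C_0\bigl(1+n(w/C_0)\bigr).
\]
\end{proposition}

We need a local approximation bound. For a cube $A$, let $P_A$ be the orthogonal projection in $L^2(A)$ onto the polynomials of degree at most $\kappa:=\lfloor H\rfloor$.

\begin{lemma}\label{lem:poly}
For every cube $A$ with $\ell_A\le1$ we have $\E\sup_A|M-P_AM|\le C\ell_A^H$.
\end{lemma}

\begin{proof}
Put $\ell=\ell_A$ and $e_\lambda(t)=e^{i\lambda\cdot t}$, and fix $0<\eta<\min\{H,1\}$. By scaling and Taylor's formula, the function $r_\lambda=e_\lambda-P_Ae_\lambda$ satisfies, for $t,t'\in A$,
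\[
|r_\lambda(t)|\le C\min\{1,|\ell\lambda|^{\kappa+1}\},\qquad
|r_\lambda(t)-r_\lambda(t')|\le C\frac{|t-t'|^\eta}{\ell^\eta}\min\{|\ell\lambda|^\eta,|\ell\lambda|^{\kappa+1}\}.
\]
Square these bounds and integrate against $|\lambda|^{-2H-d}\,d\lambda$. The integrals converge because $\eta<H<\kappa+1$. Thus $M-P_AM$ has variance at most $C\ell^{2H}$ on $A$, and its increments have variance at most $C\ell^{2H}(|t-t'|/\ell)^{2\eta}$. Dudley's entropy bound gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
\emph{Lower bound.} Let $\delta>0$ be a small constant, and let $\mathcal F$ be the forest of cubes that are low for $w/\delta$. Selecting one child in $\mathcal F$ for each non-leaf splits $\mathcal F$ into disjoint descending paths, each of which ends at a leaf. Let the $i$th path consist of $L_i$ cubes, the largest of side $\ell_i$. Number the paths so that $\ell_1\ge\ell_2\ge\cdots$. In the leaf of the $i$th path choose $t_i\in\T$ with
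\[
w(t_i)\le2\delta\,2^{H(1-L_i)}\ell_i^H .
\]

Fix $i$. For $j<i$, the dyadic cube of side $\ell_i$ containing $t_j$ either belongs to the $j$th path or lies strictly inside its leaf. These cubes are therefore distinct. So at most $3^d$ indices $j<i$ satisfy $|t_j-t_i|_\infty<\ell_i$. Colouring the indices greedily with $3^d+1$ colours, we find a colour class $I$ such that
\[
\sum_{i\in I}L_i\ge\frac{|\mathcal F|}{3^d+1},\qquad
|t_j-t_i|_\infty\ge\ell_i\quad\text{for }j<i\text{ in }I .
\]
For $i\in I$, a rescaled bump function equals $1$ at $t_i$, vanishes at the earlier points of $I$, and has $W^{s,2}$-norm at most $C\ell_i^{-H}$. By duality, the conditional variance of $M(t_i)$ given the values at these earlier points is at least $c\ell_i^{2H}$. Successive conditioning yields
\[
\pk{|M|\le w\text{ on }\T}\le\prod_{i\in I}C\delta\,2^{H(1-L_i)}\le\prod_{i\in I}2^{-HL_i}
\]
if $\delta$ is small enough. Hence $\varphi_M(w)\ge c\,n(w/\delta)$.

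\emph{Upper bound.} Now let $\mathcal F$ consist of the unit cubes in $\D$, the cubes that are low for $w$, and the children in $\D$ of the low cubes. Its size $n$ is at most $C(1+n(w))$. Its leaves cover $\T$, and $w>\ell_Q^H$ on $Q\cap\T$ for every leaf $Q$.

Define the height of $A\in\mathcal F$ as the largest number of generations from $A$ down to a leaf. Let $n_j$ be the number of cubes of height $j$. A cube of height $j+1$ has a child of height $j$, so $n_j$ is nonincreasing. For $k\ge0$, let $\mathcal N_k$ be the set of cubes with height in $\{k,k+2^k,k+2\cdot2^k,\ldots\}$. Monotonicity gives
\begin{equation}\label{eq:Nk}
|\mathcal N_k|\le n_k+2^{-k}n,\qquad\text{so}\qquad\sum_{k\ge0}|\mathcal N_k|\le3n .
\end{equation}
Let $M_k'$ be the conditional expectation of $M$ given the polynomials $P_AM$, $A\in\mathcal N_k$, and put $M_k''=M-M_k'$. These two fields are independent, $M_k'$ has rank at most $C|\mathcal N_k|$, and $P_AM_k''=0$ for $A\in\mathcal N_k$. By Jensen's inequality, the expectation of any seminorm of $M_k''$ is at most that for $M$. In particular, Lemma~\ref{lem:poly} holds for $M_k''$.

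We claim that there is a constant $C_1$ such that, for every leaf $Q$ and every $k$,
\begin{equation}\label{eq:leaf}
\E\sup_Q|M_k''|\le C_12^{k(H+1)}\ell_Q^H .
\end{equation}
If $\ell_Q\ge2^{-k}$, this follows from the bound on the expected supremum of $|M|$ over a unit cube. Otherwise, let $A_0$ be the ancestor of $Q$ with side $2^k\ell_Q$. Its height is at least $k$. Descending so that the height drops by one at each step, we find a chain $A_0\supset A_1\supset\dots\supset A_j$ with $A_j\in\mathcal N_k$ and $j<2^k$. Then
\[
P_{A_0}M_k''=\sum_{i<j}(P_{A_i}-P_{A_{i+1}})M_k'' .
\]
The $i$th term is a polynomial of degree at most $\kappa$. By Lemma~\ref{lem:poly}, the expected supremum of its modulus on $A_{i+1}$ is at most $C\ell_{A_i}^H$. On $A_0$ it is therefore at most $C2^{i\kappa}\ell_{A_i}^H\le C\ell_{A_0}^H$. Summing over $i$ and applying Lemma~\ref{lem:poly} to $A_0$ proves \eqref{eq:leaf}.

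Put $\theta=2^{H+2}$. By \eqref{eq:leaf} and Markov's inequality, the event $\{\sup_Q|M_k''|\le2C_1\theta^k\ell_Q^H\}$ has probability at least $1-2^{-k-1}$. Royen's inequality over the leaves gives
\[
-\log\pk{|M_k''|\le2C_1\theta^kw\text{ on }\T}\le2^{-k}n .
\]
Lemma~\ref{lem:multi} and \eqref{eq:Nk} now yield
\[
\varphi_M(4C_1w)\le C\sum_{k\ge0}\bigl(|\mathcal N_k|+2^{-k}n\bigr)\le C\bigl(1+n(w)\bigr).
\]
Since $n(\cdot)$ is nonincreasing, both bounds hold with one large constant $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
Write $N=N_{\mu_*}(u)$. Since $u\ge1$, the unit cubes alone give $N\ge1$. By Theorem~\ref{thm:main}, it suffices to prove $\Lambda_1(u)\asymp N$.

\emph{Lower bound.} Let $g$ be admissible and $w=g+u(m-1)$. By \eqref{eq:transfer} and Proposition~\ref{prop:weights}, there is a constant $C_2$ with $n(C_2w)\le C\varphi_X(w)$. If $Q$ is not low for $C_2w$, then $\ell_Q^H<C_2w(t)$ for all $t\in Q\cap\T$. Summing a geometric series at each $t$, we get
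\[
\sum_{Q\text{ not low}}\ell_Q^H\mu_*(Q)\le\frac{C_2}{1-2^{-H}}\int w\,d\mu_* .
\]
As $w=g$ on $S$, it follows that
\[
N\le n(C_2w)+Cu\int g\,d\mu_*\le C\left(\varphi_X(w)+\frac u{\sigma_*^2}\int g\,d\mu_*\right).
\]
Thus $N\le C\Lambda_1(u)$.

\emph{Upper bound.} Let $Q^*$ be the union of $Q$ and its $3^d-1$ dyadic neighbours of the same size. Call $Q\in\D$ \emph{heavy} if $u\ell_Q^H\mu_*(Q^*)\ge1$. The ancestors of a heavy cube are heavy. Since $x\mapsto\min\{1,x\}$ is subadditive, there are at most $3^dN$ heavy cubes. The maximal non-heavy cubes form a family $\mathcal L$ that covers $\T$, and $|\mathcal L|\le CN$.

Let $\chi_Q$ be rescaled translates of one smooth function, with $\mathbf 1_Q\le\chi_Q\le\mathbf 1_{Q^*}$. Define
\[
g_0=\sum_{Q\in\mathcal L}\ell_Q^H\chi_Q .
\]
We estimate the three costs of $g_0$. First, the cubes of $\mathcal L$ are not heavy, so
\[
u\int g_0\,d\mu_*\le|\mathcal L| .
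\]

Second, let $g^{(j)}$ be the part of the sum over the $k_j$ cubes of side $2^{-j}$. Their supports have bounded overlap. Hence $\|g^{(j)}\|_{(r)}\le C_r2^{j(r-s)}\sqrt{k_j}$ for integers $r\ge0$, and by interpolation for all $r\ge0$. For $i\le j$,
\[
|\langle g^{(i)},g^{(j)}\rangle_{(s)}|\le\|g^{(i)}\|_{(2s)}\|g^{(j)}\|_{(0)}\le C2^{(i-j)s}\sqrt{k_ik_j}.
\]
Summing over $i$ and $j$ gives $\|g_0\|_{(s)}^2\le C|\mathcal L|$.

Third, $g_0\ge\ell_Q^H$ on each $Q\in\mathcal L$. So a cube that is low for $2g_0$ is a strict ancestor of a cube of $\mathcal L$, and is heavy. Thus $n(2g_0)\le3^dN$.

Take $g=C_3vg_0$ with a large constant $C_3$. It is admissible. By \eqref{eq:transfer} and Proposition~\ref{prop:weights},
\[
\varphi_X(g+u(m-1))\le\varphi_X(g)\le C_0\bigl(1+n(2g_0)\bigr)\le CN .
\]
The other two terms in \eqref{eq:Lambda} are at most $C|\mathcal L|$. Hence $\Lambda_1(u)\le CN$.
\end{proof}

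\begin{proof}[Proof of Corollary~\ref{cor:sob}]
The quantity $N_\mu(u)$ is monotone and subadditive in $\mu$. Suppose that $\mu$ has total mass $a>0$ and charges $D_j$ cubes of side $2^{-j}$. Then the contribution of these cubes to $N_\mu(u)$ lies between
\begin{equation}\label{eq:level}
\min\{1,au2^{-jH}\}\qquad\text{and}\qquad\min\{D_j,au2^{-jH}\}.
\end{equation}
For finite $S$, this gives $N_{\mu_*}(u)\asymp\log u$. If $S$ is infinite, then for each $k$ there are $k$ disjoint dyadic cubes of positive mass. Applying the lower bound inside each of them gives $N_{\mu_*}(u)\ge kH^{-1}\log_2u-C_k$. This proves (i).

If $D_j\le C2^{j\delta}$ with $\delta>0$, then \eqref{eq:level} gives $N_\mu(u)\le C(au)^{\delta/(\delta+H)}$. Suppose next that $\mu(Q)\le C\ell_Q^\delta$ for all $Q$. At the first level with $2^{j(\delta+H)}\ge Cu$ no term is truncated, so $N_\mu(u)\ge au2^{-jH}\ge cu^{\delta/(\delta+H)}$. These two bounds prove (iii). With $\delta=d$ they also prove (ii) for non-singular $\mu_*$, since such a measure dominates a nonzero measure with bounded density.

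A singular $\mu_*$ is the sum of a measure of mass at most $\eps$ and a measure carried by a compact null set. The first contributes at most $C(\eps u)^{d/(d+H)}$. The second has $D_j=o(2^{jd})$, and contributes $o(u^{d/(d+H)})$. Letting $\eps\downarrow0$ completes (ii).

For (iv), put $x_Q=\ell_Q^H\mu_*(Q)$, so that $\sum x_Q<\infty$. For $q\le1$ we have $N_{\mu_*}(u)\le u^q\sum x_Q^q$. Conversely, if $N_{\mu_*}(u)=O(u^q)$, then $\#\{Q:x_Q\ge1/u\}=O(u^q)$. Hence $\sum x_Q^{q'}<\infty$ for every $q'>q$.
\end{proof}

\appendix
\section{Auxiliary Results}

The Gaussian barycentre of a set $K\subset\R^n$ with $\gamma(K)>0$ is $\gamma(K)^{-1}\int_Kx\,\gamma(dx)$. Nakamura and Tsuji \cite[Theorem~1.1]{NT} proved that
\begin{equation}\label{eq:NT}
\gamma(K_1\cap K_2)\ge\gamma(K_1)\gamma(K_2)
\end{equation}
for any convex sets $K_1,K_2$ with the same Gaussian barycentre. We need the corresponding inequality for an exponentially tilted indicator function. We deduce it by adding dimensions, a standard device that is also combined with the results of \cite{NT} in \cite{Amm}.

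\begin{lemma}\label{lem:sym}
If $K\subset\R^n$ is compact and convex, $\gamma(K)>0$, and $b$ is its Gaussian barycentre, then
\[
\gamma\bigl((K-b)\cap(b-K)\bigr)\ge e^{|b|^2}\gamma(K)^2 .
\]
\end{lemma}

\begin{proof}
Put $L=K-b$ and
\[
F(x)=\mathbf 1_L(x)e^{-\langle b,x\rangle},\qquad\Theta(z)=\int F(x-z)\,\gamma(dx).
\]
The measure $F\,d\gamma$ is the translate by $-b$ of $e^{|b|^2/2}\mathbf 1_K\,d\gamma$. Hence
\[
\Theta(0)=e^{|b|^2/2}\gamma(K),\qquad\nabla\Theta(0)=-\int xF\,d\gamma=0 .
\]
By Pr\'ekopa's theorem $\Theta$ is log-concave, so $0$ is a maximiser. It is the only one: $\Theta$ is real analytic and vanishes at infinity, so it is not constant on any segment.

For large $j$ consider the convex set
\[
L_j=\left\{(x,y)\in L\times\R^j:\ |y|_\infty\le\frac1j\Bigl(1-\frac{\langle b,x\rangle}j\Bigr)\right\}.
\]
The Gaussian measure of its section at $x$ is $c_jF_j(x)$, where $c_j=(2/(j\sqrt{2\pi}))^j$ and
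\[
F_j(x)=\mathbf 1_L(x)\bigl(1-\langle b,x\rangle/j\bigr)^j\bigl(1+O(1/j)\bigr).
\]
Thus $F_j\to F$ uniformly. Let $z_j$ maximise $\Theta_j(z)=\int F_j(x-z)\,\gamma(dx)$. Since $\Theta_j\to\Theta$ uniformly, $z_j\to0$.

The relation $\nabla\Theta_j(z_j)=0$ and the symmetry in $y$ show that $L_j+(z_j,0)$ has Gaussian barycentre $0$. So do the convex subsets
\[
\{(x,y,y'):(x-z_j,y)\in L_j\},\qquad\{(x,y,y'):(-x-z_j,y')\in L_j\}
\]
of $\R^{n+2j}$. Applying \eqref{eq:NT} to them and cancelling $c_j^2$, we get
\[
\int F_j(x-z_j)F_j(-x-z_j)\,\gamma(dx)\ge\Theta_j(z_j)^2 .
\]
The boundary of $L$ is a null set and $F(x)F(-x)=\mathbf 1_{L\cap(-L)}(x)$. Letting $j\to\infty$ proves the claim.
\end{proof}

The last lemma converts finite-rank approximations into a small ball bound without a logarithmic loss. Estimates of this kind are in the spirit of \cite{LL,Mou}; we give a direct proof of the form used above.

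\begin{lemma}\label{lem:multi}
Let $w>0$ be continuous on $\T$ and let $\theta\ge1$. Suppose that, for each $k\ge0$, $X=X_k'+X_k''$ is a sum of independent continuous centred GPs, where $X_k'$ has rank at most $d_k$ and $\varphi_{X_k''}(\theta^kw)\le e_k$. Then
\[
\varphi_X(2w)\le2\theta^2\sum_{k\ge0}(d_k+2e_k).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\T$ is finite. Then $X$ is a standard Gaussian vector in the Euclidean space $\HH$. Let $K=\{x\in\HH:|x|\le w\text{ on }\T\}$.

For a standard Gaussian vector $G$ and a closed set $B$, Talagrand's transport inequality \cite{Tal96}, applied to $\gamma$ conditioned on $B$, gives
\[
\E\dist(G,B)^2\le-2\log\gamma(B).
\]
Write $X_k'=A'G'$ and $X_k''=A''G''$ with independent standard Gaussian vectors, where $G'$ has dimension at most $d_k$. Then $\|A'z'+A''z''\|_\HH^2\le|z'|^2+|z''|^2$. Moving $G'$ to $0$, and $G''$ to the nearest point of $\{z:|A''z|\le\theta^kw\}$, we obtain
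\begin{equation}\label{eq:dist}
\E\dist(X,\theta^kK)^2\le d_k+2e_k .
\end{equation}

Put $q=1/(4\theta^2)$ and $v_k=(1-q)q^k$. Let $\xi_k$ be independent $N(0,v_kI)$ vectors in $\HH$, so that $\sum_k\xi_k$ has law $\gamma$. Let $\pi_k$ be the point of $2^{-k}K$ nearest to $\xi_k$, and let $y_k=\pi_k-\xi_k$. Since $2^{-k}/\sqrt{v_k}\ge\theta^k$, \eqref{eq:dist} gives
\[
\E\|y_k\|_\HH^2\le v_k(d_k+2e_k).
\]
Define $\eta_0=\xi_0$ and $\eta_k=\xi_k+y_{k-1}$ for $k\ge1$. We have $\|\pi_k\|_\HH,\|y_k\|_\HH\le\|\xi_k\|_\HH$, so all series below converge absolutely almost surely, and
\[
\sum_k\eta_k=\sum_k\pi_k\in2K .
\]
The vectors $\eta_0,\dots,\eta_{k-1}$ determine $\xi_0,\dots,\xi_{k-1}$, and given them $\eta_k$ has law $N(y_{k-1},v_kI)$. By the chain rule, the relative entropy of the law of $(\eta_k)$ with respect to that of $(\xi_k)$ is
\[
\sum_{k\ge0}\frac{\E\|y_k\|_\HH^2}{2v_{k+1}}\le2\theta^2\sum_{k\ge0}(d_k+2e_k).
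\]
The event that the sum lies in $2K$ has probability $1$ under the first law and $\gamma(2K)$ under the second. Hence $-\log\gamma(2K)$ is at most this relative entropy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} R.~J. Adler, E.~Moldavskaya and G.~Samorodnitsky, On the existence of paths between points in high level excursion sets of Gaussian random fields, \emph{Ann. Probab.} 42 (2014), 1020--1053.

\bibitem{Amm} B.~Ammari, Sharp Gaussian Brunn--Minkowski inequalities, arXiv:2611.22749, 2026.

\bibitem{BL} E.~Belinsky and W.~Linde, Small ball probabilities of fractional Brownian sheets via fractional integration operators, \emph{J. Theoret. Probab.} 15 (2002), 589--612.

\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak, Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$, \emph{Mat. Sb.} 73 (1967), 331--355.

\bibitem{Bog} V.~I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

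\bibitem{CS} A.~Chakrabarty and G.~Samorodnitsky, Asymptotic behaviour of high Gaussian minima, \emph{Stochastic Process. Appl.} 128 (2018), 2297--2324.

\bibitem{Csa} E.~Cs\'aki, On small values of the square integral of a multiparameter Wiener process, in \emph{Statistics and Probability (Visegr\'ad, 1982)}, Reidel, 1984, 19--26.

\bibitem{DHN} K.~D\c{e}bicki, E.~Hashorva and S.~Novikov, Tail behaviour of infimum of Gaussian processes, arXiv:2611.11285, 2026.

\bibitem{FFM} N.~D. Feldheim, O.~N. Feldheim and S.~Mukherjee, Persistence and ball exponents for Gaussian stationary processes, arXiv:2112.04820.

\bibitem{HN} E.~Hashorva and S.~Novikov, High minima of Gaussian processes: overshoots and minimizer locations, arXiv:2607.20714, 2026.

\bibitem{KN} M.~Kesseb\"ohmer and A.~Niemann, Spectral dimensions of Kre\u{\i}n--Feller operators and $L^q$-spectra, \emph{Adv. Math.} 399 (2022), 108253.

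\bibitem{KL} J.~Kuelbs and W.~V. Li, Metric entropy and the small ball problem for Gaussian measures, \emph{J. Funct. Anal.} 116 (1993), 133--157.

\bibitem{LL} W.~V. Li and W.~Linde, Approximation, metric entropy and small ball estimates for Gaussian measures, \emph{Ann. Probab.} 27 (1999), 1556--1578.

\bibitem{LLS} M.~Lifshits, W.~Linde and Z.~Shi, Small deviations of Gaussian random fields in $L_q$-spaces, \emph{Electron. J. Probab.} 11 (2006), 1204--1233.

\bibitem{MP} V.~D. Milman and A.~Pajor, Entropy and asymptotic geometry of non-symmetric convex bodies, \emph{Adv. Math.} 152 (2000), 314--335.

\bibitem{Mou} J.~Mourtada, Quantitative characterization of Gaussian small ball probabilities, arXiv:2611.17071, 2026.

\bibitem{NT} S.~Nakamura and H.~Tsuji, The Gaussian correlation inequality for centered convex sets and the case of equality, arXiv:2504.04337, 2025.

\bibitem{Roy} T.~Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.

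\bibitem{Tal94} M.~Talagrand, The small ball problem for the Brownian sheet, \emph{Ann. Probab.} 22 (1994), 1331--1354.

\bibitem{Tal96} M.~Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996), 587--600.

\bibitem{WCS} Z.~Wu, A.~Chakrabarty and G.~Samorodnitsky, High minima of non-smooth Gaussian processes, \emph{Electron. Commun. Probab.} 24 (2019); arXiv:1902.10894.

\end{thebibliography}

\end{document}
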